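\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\dS}{\mathbf{d}\text{-}\boldsymbol{\Sigma}}
\newcommand{\TOP}{\mathsf{TOP}}
\newcommand{\CPCT}{\mathsf{CPCT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\HCopies}{HCopies}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\lc}{lc}

\title{Classifying the topological Scott complexities\\ of locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological Scott complexity of a Polish space is the Wadge degree of its set of homeomorphic copies. Harrison-Trainor and Haydar proved that $\R$ has complexity $\bP^1_1$, and conjectured the same for every locally compact non-compact space. We prove their conjecture. In fact every non-compact Polish space is $\bP^1_1$-hard, so the copies of a space form a Borel set exactly when the space is compact. We also determine which complexities occur for compact spaces, which completes the list for locally compact spaces. Finally, we show that $\R$ is $\bP^0_4$-complete within the locally compact spaces, and that the optimal upper bound for $\sigma$-compact spaces is $\dS^1_1$.
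\end{abstract}

\section{Introduction}

The isomorphic copies of a countable structure form a Borel set, whose Wadge degree is the \emph{Scott complexity} of the structure. Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHTT} found all of the values that this invariant takes. Harrison-Trainor and Haydar \cite{HH} introduced its topological counterpart. They present Polish spaces as completions of countable metric spaces, and define the \emph{topological Scott complexity} of $X$ as the Wadge degree of
\[ \HCopies(X)=\{Y : Y \text{ presents a space homeomorphic to } X\}. \]

They computed three examples. The interval and the circle have complexity $\bP^0_4$. The real line has complexity $\bP^1_1$; its copies are Borel within the locally compact spaces, and $\bP^0_4$-complete within the proper metric spaces \cite[Theorem 1.4]{HH}. They conjectured that all locally compact non-compact spaces have complexity $\bP^1_1$, and noted that nothing like the classification of \cite{AGHTT} was available for spaces.

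Our first theorem proves the conjecture. Its lower bound needs no hypothesis beyond non-compactness.

\begin{theorem}\label{thm:noncompact}
If $X$ is a non-compact Polish space, then $\HCopies(X)$ is $\bP^1_1$-hard. If $X$ is also locally compact, then $\HCopies(X)$ is $\bP^1_1$-Wadge-complete, and is Borel within the locally compact spaces.
\end{theorem}

Since compact spaces have Borel sets of copies, it follows that for every Polish space $X$,
\[ \HCopies(X)\text{ is Borel}\iff \HCopies(X)\text{ is analytic}\iff X\text{ is compact}. \]
Our second theorem gives the whole range of complexities in the locally compact case.

\begin{theorem}\label{thm:list}
The topological Scott complexities of infinite locally compact Polish spaces are exactly the following, where $\alpha$ is a countable ordinal:
\begin{enumerate}
\item $\bP^0_\alpha$, for $\alpha\ge3$;
\item $\dS^0_\alpha$, for successor $\alpha\ge 3$;
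\item $\bS^0_\alpha$, for successor $\alpha\ge4$;
\item $\bP^1_1$.
\end{enumerate}
The last value is taken precisely by the non-compact spaces.
\end{theorem}

For the line itself, we remove the properness hypothesis from the theorem of \cite{HH}.

\begin{theorem}\label{thm:R}
$\HCopies(\R)$ is $\bP^0_4$-Wadge-complete within the locally compact spaces.
\end{theorem}

The upper bound in Theorem \ref{thm:noncompact} can fail once local compactness fails at a single point.

\begin{theorem}\label{thm:sigma}
If $X$ is a $\sigma$-compact Polish space, then $\HCopies(X)$ is $\dS^1_1$. There is such a space, locally compact at all points but one, for which $\HCopies(X)$ is $\dS^1_1$-Wadge-complete.
\end{theorem}

For spaces which are not locally compact, we do not obtain a full list of complexities.

Besides \cite{HH}, the closest precursors of Theorem \ref{thm:noncompact} are the $\Pi^1_1$-completeness of local compactness, due to Nies and Solecki \cite{NS}, and a construction in \cite[Proposition 2.5]{MR} which gives hardness for the discrete space $\omega$. Kulikov \cite{Kul}, using a different coding, reduced homeomorphism of locally compact spaces to an orbit equivalence relation. He also showed that homeomorphism is analytic on Borel families of $\sigma$-compact spaces. Our upper bounds in Sections \ref{sec:lc} and \ref{sec:sigma} are versions of these facts for presentations.

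The proof that no other values occur in Theorem \ref{thm:list} adapts the transforms of Vaught \cite{Vau}, as used in \cite{Mil,AGHTT}. The examples draw on work about Boolean algebras \cite{OS,HKS} and linear orders \cite{GR,GHH}.

\section{Background}

\subsection{Presentations}

As in \cite{HH}, a \emph{presentation} is a metric on $\omega$ whose values are given by fast Cauchy sequences of rationals. The presentations form a zero-dimensional Polish space $\TOP$. We identify a presentation $Y$ with its completion, and call the elements of $\omega$ its \emph{special points}. Presented spaces are therefore infinite. A \emph{basic ball} $B_r(x)$ has special centre and rational radius, and $\overline B_r(x)$ is the closed ball. The set $\CPCT$ of compact presentations is $\Pi^0_3$. We write $\cong$ for homeomorphism.

Give $Q=[0,1]^\omega$ the metric $\sum_i2^{-i-1}|x_i-y_i|$. Each presentation has an embedding $e_Y\colon Y\to Q$, $e_Y(v)=(\min(1,d(v,i)))_{i\in\omega}$. We write $\K(Z)$ for the Vietoris space of non-empty compact subsets of $Z$, and $D(Z)$ for the set of non-isolated points of $Z$.

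\begin{lemma}\label{lem:sections}
Let $W$ be Polish and let $G\subseteq\omega^\omega\times W$ be $G_\delta$. Suppose that one countably infinite set $S$ is a dense subset of every section $G_p$. Then there is a continuous map taking $p$ to a presentation of $G_p$.
\end{lemma}
\begin{proof}
Write $G=\bigcap_n\{\rho_n>0\}$ with each $\rho_n$ continuous, and let $d$ be a complete metric on $W$. The usual complete metric on $G_p$ is
\[ d(x,y)+\sum_n2^{-n}\min\bigl(1,|\rho_n(p,x)^{-1}-\rho_n(p,y)^{-1}|\bigr). \]
For $x,y\in S$ this is a continuous function of $p$. It is therefore a uniform limit of locally constant rational-valued functions, which supply the fast Cauchy sequences.
\end{proof}

\subsection{Wadge degrees}

A set is $\dS^0_\alpha$ if it is a difference of two $\bS^0_\alpha$ sets, and $\dS^1_1$ is defined likewise. A set is \emph{$\Gamma$-hard} if every $\Gamma$ subset of $\omega^\omega$ is a continuous preimage of it, and \emph{$\Gamma$-complete} if it also belongs to $\Gamma$. It is \emph{$\Gamma$ within $C$} if it is the intersection of $C$ with a $\Gamma$ set. For completeness within $C$, the reductions must take values in $C$.

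We use the following facts; see \cite[\S\S21--22]{Kec}. If $\Gamma$ is $\bS^0_\alpha$, $\bP^0_\alpha$, or $\dS^0_\alpha$, then by Wadge's lemma a Borel subset of $\TOP$ outside the dual class is $\Gamma$-hard. For $n\ge1$, each $\bS^0_{n+1}$ subset of $\omega^\omega$ is a countable disjoint union of $\bP^0_n$ sets. A map has \emph{finite class} if, for some finite $n$, preimages of open sets are $\bS^0_n$. Preimages under such maps preserve $\bS^0_\alpha$ for all $\alpha\ge\omega$.

\subsection{Three theorems from topology}

\begin{enumerate}
\item[(T1)] Every non-empty, nowhere locally compact, separable metrizable space embeds as a dense subset of $\ell_2$ (Bowers \cite{Bow}).
\item[(T2)] Every homeomorphism between compact subsets of the face $Q\times\{0\}$ extends to a homeomorphism of $Q\times[0,1]$. This is a case of the homeomorphism extension theorem for $Z$-sets \cite[\S5.3]{vM}.
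\item[(T3)] If $Y,Z$ are infinite compact metric spaces whose isolated points are dense, then every homeomorphism $D(Y)\to D(Z)$ extends to a homeomorphism $Y\to Z$ (Pe\l czy\'nski \cite{Pel}).
\end{enumerate}

\section{A $\Pi^0_4$ characterization of $\R$ within the locally compact spaces}

The hardness in Theorem \ref{thm:R} is contained in \cite[Theorem 1.4]{HH}, so we only need the upper bound. Throughout this section $Y$ is a locally compact presentation.

Let $E$ be a finite union of basic balls, or a set $B_r(x)\setminus\overline B_\rho(x)$. Write $x\sim_E y$ if $x,y$ are special points of $E$ which, for every $\eta>0$, are joined by a finite sequence of special points of $E$ with steps less than $\eta$. This relation is $\Pi^0_2$. Total boundedness of $E$, which means that $\overline E$ is compact, is $\Pi^0_3$.

\begin{lemma}\label{lem:chains}
Let $x,y\in E$ be special.
\begin{enumerate}
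\item[(a)] If $x,y$ lie in a connected subset of $\overline E$, then $x\sim_Ey$.
\item[(b)] If $x\sim_E y$ and the component of $x$ in $\overline E$ is compact, then that component contains $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take fine chains in the connected set and move their points to nearby special points of $E$. For (b), recall that a compact component of a locally compact Hausdorff space has a base of compact open neighbourhoods. If $y$ were outside the component, one such neighbourhood in $\overline E$ would omit $y$. It would be at positive distance from the rest of $\overline E$, contradicting $x\sim_Ey$.
\end{proof}

In the following conditions, points are special and numbers are positive rationals. The first two are local versions of conditions from \cite{HH}.
\begin{enumerate}
\item[(R1)] For each totally bounded basic ball $B$ and each $\epsilon$ there is $\delta$ such that $x\sim_{B_\epsilon(x)}y$ whenever $x,y\in B$ and $d(x,y)<\delta$.
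\item[(R2)] There are no three distinct points such that each two are $\sim_E$-related for some totally bounded finite union $E$ of basic balls whose closed balls omit the third.
\item[(R3)] For each totally bounded $B=B_r(x)$ and each $\rho$ there are $y,z$, both at distance greater than $r/2$ from $x$, with $y\sim_Bz$ but not $y\sim_{B\setminus\overline B_\rho(x)}z$.
\item[(R4)] For all $x,y,\epsilon$ there is a finite union $E$ of basic balls of radius $\epsilon$ with $x\sim_Ey$.
\end{enumerate}
Each condition is $\Pi^0_4$, because total boundedness occurs only negatively.

\begin{lemma}
If $Y\cong\R$, then $Y$ satisfies (R1)--(R4).
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:chains}. For (R1), take a Lebesgue number of a cover of $\overline B$ by connected open sets of diameter less than $\epsilon$. Condition (R2) holds because one of any three points separates the other two. For (R3), both rays from $x$ leave the compact set $\overline B$. So we may choose $y,z$ on opposite sides of $x$, at distance greater than $r/2$ from it, with $[y,z]\subseteq B$. For (R4), cover the arc from $x$ to $y$.
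\end{proof}

\begin{lemma}
If $Y$ satisfies (R1)--(R4), then $Y\cong\R$.
\end{lemma}
\begin{proof}
\emph{$Y$ is locally connected.} Let $w\in Y$, and let $\epsilon$ be small enough that $\overline B_{2\epsilon}(w)$ is compact. Take a totally bounded basic ball $B\ni w$, and $\delta\le\epsilon$ as in (R1). By Lemma \ref{lem:chains}(b), the special points of $B\cap B_{\delta/2}(w)$ lie in one component of $\overline B_{2\epsilon}(w)$. This component is closed, so it is a neighbourhood of $w$. Thus every point has arbitrarily small connected neighbourhoods. In particular the components of $Y$ are clopen. By completeness, they are arcwise connected.

\emph{Each component is an interval.} Suppose that $Y$ contains a circle or a simple triod. Then there are three points, each two of which lie in a continuum omitting the third. After enlarging these continua by small compact connected neighbourhoods of the points, we may take the points to be special. Covering the continua by small balls contradicts (R2).

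So within a component, arcs between given points are unique and any three points lie on an arc. The arcs therefore order the component linearly. Its open rays are open by local connectedness and its closed intervals are arcs, so it has the order topology. Being connected and separable, it is homeomorphic to an interval of $\R$.

\emph{Each component is a line.} Suppose that a component $J$ has an endpoint $e$; we allow $J=\{e\}$. Choose $r$ with $\overline B_{2r}(e)$ compact. Choose an initial segment $S\subseteq B_{r/4}(e)$ of $J$ which is a neighbourhood of $e$, and a closed basic ball $\overline B_\rho(x)\subseteq S$. Apply (R3) to $B=B_r(x)$ to get $y,z\notin S$. By Lemma \ref{lem:chains}(b), they lie in one component of $Y$ and $[y,z]\subseteq\overline B$. This interval misses $S$, so it lies in the closure of $B\setminus\overline B_\rho(x)$. This contradicts Lemma \ref{lem:chains}(a).

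\emph{There is only one component.} Let $x,y$ be special, and let $J$ be the component of $x$. The two closed rays of $J$ from $x$ are complete and not compact, hence not totally bounded. Choose $\epsilon$ so that neither is covered by finitely many closed $\epsilon$-balls, and take $E$ from (R4). The component of $x$ in $\overline E$ is a closed subinterval of $J$ containing neither ray. It is therefore compact, and $y\in J$ by Lemma \ref{lem:chains}(b). So $J$ is dense, and $Y=J$.
\end{proof}

This proves Theorem \ref{thm:R}.

\section{A $\bP^1_1$ characterization of each locally compact space}\label{sec:lc}

\begin{proposition}\label{prop:upper}
If $X$ is locally compact, then $\HCopies(X)$ is Borel within the locally compact spaces, and is $\bP^1_1$. If $X$ is compact, then $\HCopies(X)$ is Borel.
\end{proposition}
\begin{proof}
List the basic balls $B_{r_i}(c_i)$ with $r_i\le1$. Given $Y$, put $f_i(v)=\max(0,r_i-d(v,c_i))$ if the $i$th ball is totally bounded, and $f_i=0$ otherwise. Let $f=(f_i)\colon Y\to Q$, and let $K_Y$ be the closure of $f[\omega]\cup\{0\}$. The map $Y\mapsto K_Y$ is Borel.

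If $Y$ is locally compact, the totally bounded basic balls form a base. So $f$ extends to a homeomorphism from the one-point compactification of $Y$ onto $K_Y$, sending $\infty$ to $0$. (When $Y$ is compact, $\infty$ is isolated.) By (T2), $Y\cong X$ if and only if $K_Y\times\{0\}$ and $K_X\times\{0\}$ lie in the same orbit of the group of homeomorphisms of $Q\times[0,1]$ fixing $(0,0)$. This group is Polish, so its orbits are Borel \cite[15.14]{Kec}.

Finally, compactness is Borel, and local compactness is $\Pi^1_1$, since it says that every point lies in a totally bounded basic ball.
\end{proof}

\section{$\bP^1_1$-hardness for non-compact spaces}

\subsection{The main idea}

Fix a non-compact Polish space $X$ and a $\bP^1_1$ set $A\subseteq\omega^\omega$. The complement of $A$ is the projection of a closed subset of $\omega^\omega\times\omega^\omega$. Multiply its sections by $\omega^\omega$, and identify $(\omega^\omega)^2$ with the irrationals of $[0,1]$. This gives a $G_\delta$ set $C\subseteq\omega^\omega\times[0,1]$ such that:
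\begin{itemize}
\item if $p\in A$, then $C_p=\varnothing$;
\item if $p\notin A$, then $C_p$ is non-empty, zero-dimensional, and nowhere locally compact.
\end{itemize}

We will build spaces $Y_p$ containing $X$ densely, with new points indexed by $C_p$. For $p\in A$ we get $X$ itself. The difficulty is that a complicated space may be homeomorphic to its extensions. We handle this with two constructions. The first creates a prescribed component of an open set, and the second destroys components which are arcs.

Write $\lc(Y)$ for the open set of points of $Y$ with a compact neighbourhood, and put $N(Y)=Y\setminus\overline{\lc(Y)}$. If $X$ is dense in $Y$, then $\lc(X)\subseteq\lc(Y)$. Indeed, if $V\subseteq Y$ is open and $V\cap X$ lies in a compact subset of $X$, then so does $V$.

\subsection{Adding a remainder}

\begin{lemma}\label{lem:remainder}
Let $U\subseteq X$ be open with non-compact closure, and let $Z$ be a continuum. There are spaces $Y_p=X\cup R_p$, presented continuously in $p$, such that:
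\begin{enumerate}
\item $R_p=Y_p\setminus X$ is closed and homeomorphic to $C_p\times Z$;
\item $R_p$ has an open neighbourhood $V_p$ such that $V_p\setminus R_p$ is contained in $U$ and is a union of clopen subsets of $V_p$;
\item $\lc(Y_p)=\lc(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma X$ be a metric compactification of $X$. Choose distinct $x_k\in U$ converging to a point $\infty\in\gamma X\setminus X$. Choose open balls $B_k\ni x_k$ of $\gamma X$, with radii tending to $0$ and $B_k\cap X\subseteq U$, whose closures are disjoint and omit $\infty$. Let $\varphi_k\colon\gamma X\to[0,1]$ be continuous, positive exactly on $B_k$, and equal to $1$ at $x_k$. Embed $[0,1]\times Z$ in $Q$, and let $(q_k)$ be a sequence in $Q$ which clusters at each point of $[0,1]\times Z$.

Identify $X$ with the graph
\[ \Bigl\{\Bigl(x,\ \sum_k\varphi_k(x),\ \sum_k\varphi_k(x)q_k\Bigr):x\in X\Bigr\}\subseteq\gamma X\times[0,1]\times Q. \]
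The sums are locally finite on $X$, so this is an embedding. Put $R_p=\{\infty\}\times\{1\}\times(C_p\times Z)$. The points $(x_k,1,q_k)$ show that $X$ is dense in $Y_p=X\cup R_p$. The family $(Y_p)$ is a union of two $G_\delta$ sets, so Lemma \ref{lem:sections} applies.

Property (1) is clear. For (2), let $V_p$ consist of the points of $Y_p$ with positive second coordinate. Then $V_p\setminus R_p$ is the union of the sets $B_k\cap X$, each of which is clopen in $V_p$. Property (3) holds because $X$ is open in $Y_p$, while $R_p$ is closed and nowhere locally compact.
\end{proof}

\subsection{Adding walls}

\begin{lemma}\label{lem:ambient}
Let $U\subseteq X$ be non-empty, open, and nowhere locally compact. There are a Polish space $W\supseteq X$ and an open set $O\subseteq W$, homeomorphic to an open subset of $\ell_2$, such that $O\cap X=U$ and $U$ is dense in $O$.
\end{lemma}
\begin{proof}
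By (T1) there is a dense embedding $j\colon U\to\ell_2$. If $U=X$ we are done. Otherwise, view $X$ as a subspace of $Q$, and let $E$ be the closure of $X\setminus U$ in $Q$. Then $E\cap U=\varnothing$.

For $u\in U$ choose an open $O_u\ni j(u)$ such that $d(u,v)<d(v,E)/2$ whenever $j(v)\in O_u$. Let $(\lambda_u)$ be a locally finite partition of unity on $\bigcup_uO_u$ subordinate to these sets, and put $g(w)=\sum_u\lambda_u(w)u$. Since balls in $Q$ are convex,
\[ d(g(j(v)),v)\le d(v,E)/2\qquad(v\in U). \]
So the open set $O=g^{-1}[Q\setminus E]$ contains $j[U]$. Fix an embedding $\iota\colon\ell_2\to Q$, and embed $O$ in $Q\times Q$ by
\[ \theta(w)=\bigl(g(w),\ d(g(w),E)\,\iota(w)\bigr). \]
Let $W=\theta[O]\cup(E\times\{0\})$. This is a union of two $G_\delta$ sets, and $\theta[O]$ is open in it.

Map $u\in U$ to $\theta(j(u))$, and $x\in X\setminus U$ to $(x,0)$. For such $u$ and $x$ we have
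\[ \tfrac12d(u,x)\le d(g(j(u)),x)\le\tfrac32d(u,x). \]
Hence $u_k\to x$ if and only if $\theta(j(u_k))\to(x,0)$, and our map embeds $X$ in $W$.
\end{proof}

\begin{lemma}\label{lem:walls}
Suppose that $N(X)\ne\varnothing$. There are spaces $Y_p$, presented continuously in $p$, such that $Y_p=X$ for $p\in A$, while for $p\notin A$ no open subset of $N(Y_p)$ has an arc as a component.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:ambient} to $U=N(X)$, and regard $O$ as an open subset of $\ell_2$. Write $U=\bigcap_nO_n$ with $O\supseteq O_0\supseteq O_1\supseteq\cdots$ open. Let $(i_n,a_n,b_n)$ list all triples consisting of a coordinate of $\ell_2$ and two rationals $a_n<b_n$. Define the \emph{walls}
\[ M_n(p)=\{w\in O_n : w_{i_n}\in a_n+(b_n-a_n)C_p\}, \]
and put $Y_p=X\cup\bigcup_nM_n(p)$. Then $X$ is dense in $Y_p$. Moreover
\[ Y_p\cap O=\bigcap_k\Bigl(O_k\cup\bigcup_{n<k}M_n(p)\Bigr), \]
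so the family is $G_\delta$ and Lemma \ref{lem:sections} applies. For $p\in A$ the walls are empty.

Let $p\notin A$. Since $\lc(X)\subseteq\lc(Y_p)$, we have $N(Y_p)\subseteq O$. Let $S$ be a component, with more than one point, of an open set $V\subseteq N(Y_p)$. We claim that $S$ meets a wall. This is clear unless $S\subseteq U$. In that case some coordinate is non-constant on $S$, so for some $n$ the coordinate $i_n$ takes every value in $[a_n,b_n]$ on $S$. As $S\subseteq O_n$ and $C_p\neq\varnothing$, the set $S$ meets $M_n(p)$.

Now take $w\in S\cap M_n(p)$. A small ball about $w$ in the hyperplane $\{v:v_{i_n}=w_{i_n}\}$ lies in $M_n(p)\cap V$, and hence in $S$. So $S$ is not an arc.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
The upper bounds are Proposition \ref{prop:upper}. For hardness we choose, depending only on $X$, a family for which $Y_p\not\cong X$ whenever $p\notin A$.

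\emph{Case 1: $N(X)=\varnothing$.} Say that a continuum $Z$ \emph{appears} in $Y$ if the subspace $Y\setminus\lc(Y)$ has a non-empty clopen subset all of whose components are homeomorphic to $Z$. Non-homeomorphic continua need disjoint clopen sets. By separability, only countably many homeomorphism types appear in $X$. There are uncountably many types of continua, so choose a $Z$ which does not appear. Apply Lemma \ref{lem:remainder} with the dense set $U=\lc(X)$. By (1)--(3), $R_p$ is clopen in $Y_p\setminus\lc(Y_p)$. So $Z$ appears in $Y_p$ when $p\notin A$.

\emph{Case 2: $N(X)\ne\varnothing$, and no open subset of $N(X)$ has an arc as a component.} Apply Lemma \ref{lem:remainder} with $Z=[0,1]$ and $U=N(X)$, whose closure cannot be compact. The open set $V_p$ misses $\lc(Y_p)$, so it lies in $N(Y_p)$. By (2), the components of $R_p$ are components of $V_p$. For $p\notin A$, these exist and are arcs.

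\emph{Case 3: some open subset of $N(X)$ has an arc as a component.} Use Lemma \ref{lem:walls}.
\end{proof}

\section{Compact spaces}

To prove Theorem \ref{thm:list}, it remains to show that the complexities of infinite compact spaces are exactly those in (1)--(3).

\subsection{No other complexities occur}

Fix an infinite compact space $X$, and let $H=\HCopies(X)$.

\begin{lemma}\label{lem:pi3}
$H$ is $\bP^0_3$-hard. If $H$ is $\bS^0_3$-hard, then it is $\dS^0_3$-hard.
\end{lemma}
\begin{proof}
Let $P$ be the $\bP^0_3$-complete set of sequences $(W_n)$ of subsets of $\omega$ whose terms are all finite. It suffices to reduce $H\times P$ to $H$. Given $Y$, put $r_0=1$ and $r_i=\min_{j<i}d(i,j)$, and let $\varphi_i(x)=\max(0,1-d(x,i)/r_i)$. Define
\[ d'(x,y)=d(x,y)+\sum_n2^{-n}\sup_{i\in W_n}|\varphi_i(x)-\varphi_i(y)|. \]
For special $x,y$, only the indices $i\le\max(x,y)$ contribute, so $d'$ depends continuously on the data. If every $W_n$ is finite, then $d'$ is uniformly equivalent to $d$ and presents the same space. If some $W_n$ is infinite, then it is $2^{-n}$-separated for $d'$, and the new space is not compact.
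\end{proof}

\begin{lemma}\label{lem:transform}
To each $Y\in\CPCT$ we can assign a $\sigma$-ideal of Borel subsets of $\TOP$, called \emph{$Y$-small}, such that:
\begin{enumerate}
\item the ideal depends only on the homeomorphism type of $Y$;
\item $\TOP\setminus\HCopies(Y)$ is $Y$-small, and $\TOP$ is not;
\item if $A$ is $\bS^0_\alpha$, then $A^\Delta=\{Y\in\CPCT:A\text{ is not $Y$-small}\}$ is $\bS^0_\alpha$ within $\CPCT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Inj(K)$ be the Polish space of injective sequences in $K$. Put $\Omega=C(Q,Q)\times\Inj(Q)$, and let $\Omega_Y$ be its closed subset $C(Q,Q)\times\Inj(e_Y[Y])$. Let $\Omega^\circ$ consist of the pairs $(g,y)$ for which all distances $d(g(y_i),g(y_j))$, $i\ne j$, are irrational. Any one of these distances can be changed by perturbing $g$, so $\Omega^\circ$ is comeagre in every $\Omega_Y$. Truncating the binary expansions of the distances gives a continuous map $\theta\colon\Omega^\circ\to\TOP$. Call $A$ $Y$-small if $\theta^{-1}[A]\cap\Omega_Y$ is meagre in $\Omega_Y$.

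On $\Omega_Y$, the value $\theta(g,y)$ depends only on $y$ and $g\circ e_Y$. By Tietze's theorem, $g\mapsto g\circ e_Y$ is a continuous open surjection onto $C(Y,Q)$. So smallness can equally be computed in $C(Y,Q)\times\Inj(Y)$, which gives (1). Embeddings are comeagre in $C(Y,Q)$, and dense sequences are comeagre in $\Inj(Y)$. This gives (2).

For (3), we show by induction that if $B\subseteq\Omega$ is $\bS^0_\alpha$, then so is the condition that $B$ is non-meagre in $\Omega_Y$. An open $B$ is non-meagre there exactly when it meets $\Omega_Y$. This can be witnessed by the $e_Y$-image of an injective sequence of special points, so it is an open condition on $Y$. Now let $B=\bigcup_nB_n$, with $B_n$ being $\bP^0_{\beta_n}$ and $\beta_n<\alpha$. Then $B$ is non-meagre in $\Omega_Y$ if and only if, for some $n$ and some basic open $V$ meeting $\Omega_Y$, the set $V\setminus B_n$ is meagre in $\Omega_Y$. By induction this is $\bS^0_\alpha$.
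\end{proof}

\begin{proposition}
$H$ is complete for one of the classes in Theorem \ref{thm:list}(1)--(3).
\end{proposition}
\begin{proof}
For Borel sets $A,B$ we have:
\begin{equation}\tag{$*$}
\text{if $A\setminus B\subseteq H$, $A$ is not $X$-small, and $B$ is $X$-small, then $H=A^\Delta\setminus B^\Delta$.}
\end{equation}
One inclusion follows from Lemma \ref{lem:transform}(1). For the other, if $Y\in A^\Delta\setminus B^\Delta$, then $A\setminus B$ is not $Y$-small, so it meets $\HCopies(Y)$.

We first consider a limit ordinal $\lambda$. Suppose that $H=A\setminus B$ with $A,B\in\bS^0_\lambda$. Then $B$ is $X$-small, and $A$ has a subset of rank less than $\lambda$ which is not. By $(*)$, $H$ is $\bP^0_\lambda$. If $B=\varnothing$, then $H$ even has rank less than $\lambda$.

Now $H$ is Borel by Proposition \ref{prop:upper}, and is not $\bS^0_3$ by Lemma \ref{lem:pi3}. Let $\alpha\ge3$ be least with $H\in\bS^0_\alpha\cup\bP^0_\alpha$. If $H$ is in only one of these classes, it is complete for that class. If this class is $\bS^0_\alpha$, then $\alpha\ge4$, and $\alpha$ is a successor by the previous paragraph.

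Suppose that $H$ is in both classes. Then $\alpha=\beta+1$ with $\beta\ge3$. By the Hausdorff--Kuratowski theorem \cite[22.27]{Kec}, there is a countable increasing transfinite sequence of $\bS^0_\beta$ sets $A_\xi$ such that $H$ is a union of some of the differences $A_\xi\setminus\bigcup_{\zeta<\xi}A_\zeta$. Take the least $\xi$ for which $A_\xi$ is not $X$-small. The corresponding difference is not $X$-small, so it meets $H$, and is therefore contained in $H$. By $(*)$, $H$ is $\dS^0_\beta$. Since $H$ is not $\bP^0_\beta$, the ordinal $\beta$ is a successor.

It remains to prove $\dS^0_\beta$-hardness. For $\beta=3$, use Wadge's lemma and Lemma \ref{lem:pi3}. For $\beta\ge4$, suppose that $H$ is in the dual class, say $H=A\cup(\TOP\setminus B)$ with $A,B\in\bS^0_\beta$. If $A$ is not $X$-small, then $H=A^\Delta$ is $\bS^0_\beta$. If $A$ is $X$-small, then so is $B\subseteq A\cup(\TOP\setminus H)$, and $H=\CPCT\setminus B^\Delta$ is $\bP^0_\beta$. Both contradict the choice of $\alpha$.
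\end{proof}

\subsection{Examples at the finite levels}

We count quantifiers over the relations ``$K$ meets $V$'', for $V\subseteq Q$ open. These are open conditions both on $K\in\K(Q)$ and, taking $K=e_Y[Y]$, on $Y\in\CPCT$. So the resulting bounds hold in both settings. Call a finite union of closed rational balls of $Q$ a \emph{block}.

Having at least $m$ isolated points in $V$ is $\bS^0_2$, and having infinitely many points in $V$ is $\bP^0_2$. Density of the isolated points is $\bP^0_3$. So is zero-dimensionality, which says that $K$ has finite covers by arbitrarily small disjoint blocks.

The set $D(K)$ meets $V$ if and only if some rational open ball with closure in $V$ contains infinitely many points of $K$. It lies in $V$ if and only if $K\setminus B$ is finite for some block $B\subseteq V$. Thus, on infinite $K$, preimages under $D$ of open subsets of $\K(Q)$ are $\bS^0_3$; compare \cite[Lemma 3.1]{HKS}.

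For a non-empty compact $X$, let $X^+$ be the compact metrizable space with dense isolated points and $D(X^+)\cong X$. It is unique by (T3). Say that $X$ has \emph{type} $\Gamma$ if its copies in $\K(Q)$ form a $\Gamma$ set and its copies in $\K(2^\omega)$ form a $\Gamma$-hard set. We identify elements of $\K(2^\omega)$ with pruned trees. An infinite one has a presentation depending continuously on its tree, given by the leftmost branches through the nodes.

The next lemma is a uniform version of a theorem of Odintsov and Selivanov \cite{OS}; see \cite[\S3.1]{HKS}.

\begin{lemma}\label{lem:shift}
Let $\Gamma$ be $\bP^0_n$ or $\dS^0_n$ with $n\ge1$, or $\bS^0_n$ with $n\ge2$. Let $\Gamma''$ be the corresponding class at level $n+2$. If $X$ has type $\Gamma$, then $X^+$ has type $\Gamma''$ and topological Scott complexity $\Gamma''$.
\end{lemma}
\begin{proof}
A space $K$ is a copy of $X^+$ exactly when it is infinite and compact, its isolated points are dense, and $D(K)\cong X$. This gives both upper bounds.

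For hardness let $A\in\Gamma''$. Relative to a fixed oracle, which we suppress, membership of $p$ in $A$ is a $\Gamma$ property of the double jump $p''$. So $p''$ uniformly computes a non-empty pruned tree $T\subseteq2^{<\omega}$ such that $[T]\cong X$ if and only if $p\in A$. We will uniformly compute a copy of $[T]^+$ in $\K(2^\omega)$ from $p$.

\emph{Step 1: a $\Pi^0_1(p')$ copy $F$ of $[T]$.} By the limit lemma, $p'$ computes non-empty finite trees $T_s$, with all leaves of length $s$, which eventually agree with $T$ up to any given level. We assign disjoint cylinders of $2^\omega$ to the leaves of $T_s$. Write $F_s(\sigma)$ for the union of the cylinders assigned to leaves extending $\sigma$, and start with $F_0(\varnothing)=2^\omega$.

At stage $s+1$, let $m\le s$ be greatest such that $T_s$ and $T_{s+1}$ agree up to level $m$. For each $\sigma\in T_s$ of length $m$, choose a cylinder of length greater than $s$ inside $F_s(\sigma)$. Assign disjoint subcylinders of it to the leaves of $T_{s+1}$ above $\sigma$. Put $F=\bigcap_sF_s(\varnothing)$.

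Given $k\ge1$, let $s+1\ge k$ be the first stage from which the trees are always correct up to level $k$. At this stage $m<k$, so each $F_{s+1}(\sigma)$ with $|\sigma|=k$ lies in a cylinder of length $k$. Afterwards $m\ge k$, so these sets decrease. Their limits partition $F$ into non-empty clopen sets. As $k$ varies, these partitions refine one another according to $T$, with mesh tending to $0$. Hence $F\cong[T]$.

\emph{Step 2: a computable copy of $F^+$.} The complement of $F$ is the union of a $\Sigma^0_2(p)$ set of cylinders. So there is a $p$-computable relation $R$ such that $x\in F$ if and only if, for each $\sigma\prec x$, infinitely many $t$ satisfy $R(\sigma,t)$. Let
\[ S=\{\tau:\forall\sigma\preceq\tau\ \exists t\ge|\tau|\ R(\sigma,t)\}. \]
This is a $p$-c.e.\ tree with $[S]=F$. In the compact space $2^{\le\omega}$, where the finite strings are isolated, $S\cup[S]$ is a copy of $F^+$.

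Enumerate $S$ with parents before children. The cones above the nodes seen so far generate a finite clopen partition of $S\cup[S]$. It has one cell for each such node, and this cell contains the node. Each new node splits its parent's cell in two. The partitions separate points, so they give a $p$-computable pruned binary tree whose set of branches is homeomorphic to $F^+$.
\end{proof}

For $W\subseteq\omega$, let $G(W)\subseteq2^\omega$ be the set of subsets of $W$. It depends continuously on $W$. It is finite if $W$ is finite, and a Cantor set otherwise.

\begin{lemma}\label{lem:base}
A point, a two-point space, $2^\omega$, and $2^\omega$ with one isolated point added have types $\bP^0_1$, $\dS^0_1$, $\bP^0_2$, and $\dS^0_2$ respectively.
\end{lemma}
\begin{proof}
In $\K(Q)$, having at least $m$ points is open, zero-dimensionality is $G_\delta$, and having at least $m$ isolated points is $F_\sigma$. This gives the upper bounds.

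For open sets $A,B$, start with one branch, add one when $p$ is seen to be in $A$, and add two when $p$ is seen to be in $B$. There are exactly two branches if and only if $p\in A\setminus B$. With $A=\varnothing$ this also handles the point. The map $G$ handles $2^\omega$.

For $F_\sigma$ sets $A,B$, partition each into closed sets. Let $(P_i)$ list the pieces of $A$ once and those of $B$ twice. Using $G$, build an $i$th summand which is a point if $p\in P_i$ and a Cantor set otherwise. Take the one-point compactification of the sum of these and infinitely many Cantor sets. It has exactly one isolated point if and only if $p\in A\setminus B$.
\end{proof}

Let $E$ be a Cantor set together with a sequence of isolated points converging to one of its points.

\begin{lemma}\label{lem:sigma45}
The space $X_4=2^\omega\sqcup(\omega+1)$ has type and topological Scott complexity $\bS^0_4$. The space $X_5=(2^\omega)^+\sqcup E$ has type and topological Scott complexity $\bS^0_5$.
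\end{lemma}
\begin{proof}
By the counts above, being $2^\omega$ or $\omega+1$ is $\bP^0_3$, and being $(2^\omega)^+$ is $\bP^0_4$. Being $E$ is also $\bP^0_4$. It says that $K$ is zero-dimensional with infinitely many isolated points, that $D(K)$ is a Cantor set, and that one of any two rational balls with disjoint closures contains only finitely many isolated points.

Now ask for disjoint blocks $B_0,B_1$ covering $K$ such that $K\cap B_0$ and $K\cap B_1$ are the required summands. Since $K\cap B_i$ meets $V$ exactly when $K$ meets $V\setminus B_{1-i}$, this gives the upper bounds.

For hardness, write a $\bS^0_{n+2}$ set $A$ as an increasing union of $\bP^0_{n+1}$ sets, and partition the complement of each into $\bP^0_n$ sets. We obtain $\bP^0_n$ sets $P_i$ such that $p\in A$ if and only if $p\in P_i$ for only finitely many $i$.

For $n=2$, use $G$ to build a space $Z_i$ which is a Cantor set if $p\in P_i$ and is finite otherwise. Let $Z$ be the one-point compactification of $\bigsqcup_iZ_i$. If $p\in A$, then $2^\omega\sqcup Z\cong X_4$. Otherwise $D(2^\omega\sqcup Z)$ is perfect, whereas $D(X_4)$ is not.

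For $n=3$, express $p\in P_i$ as the finiteness of all terms of a sequence $W_0\subseteq W_1\subseteq\cdots$ depending continuously on $p$. Form $Z_i$ by replacing the $k$th isolated point of $(2^\omega)^+$ with a small copy of $G(W_k)$, and adding one more isolated point. If $p\in P_i$, then $Z_i\cong(2^\omega)^+$. Otherwise $Z_i$ is the sum of a Cantor set and a non-empty finite set.

Define $Z$ as before. If $p\in A$, then $(2^\omega)^+\sqcup Z\cong X_5$, because a finite sum of copies of $(2^\omega)^+$ is again $(2^\omega)^+$. If $p\notin A$, the accumulation points of the set of isolated points form a perfect set. This is false in $X_5$.
\end{proof}

Iterating Lemma \ref{lem:shift} on these six spaces realizes $\bP^0_n$ and $\dS^0_n$ for all finite $n\ge3$, and $\bS^0_n$ for all finite $n\ge4$.

\subsection{Examples at the infinite levels}

Let $\Gamma$ be one of the Borel classes in Theorem \ref{thm:list}, with $\alpha\ge\omega$. There is a linear order $L$ whose isomorphic copies on $\omega$ form a $\Gamma$-complete set. This is due to Gonzalez and Rossegger \cite{GR}, except for $\bS^0_{\lambda+1}$ with $\lambda$ a limit, which is due to Gonzalez, Harrison-Trainor, and Ho \cite{GHH}. We transfer these examples to compact spaces.

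For a compact $Y$, put $I=D(Y)$, and let $K\subseteq I$ be the set of accumulation points of the set of isolated points. Call the components of $I\setminus K$ \emph{gaps}. We say that $Y$ is a \emph{marked arc} if $I$ is an arc, $K$ is nowhere dense in $I$ and contains exactly one endpoint, and there are infinitely many gaps. Orient $I$ away from that endpoint. Let $L(Y)$ be the ordered set of gaps, omitting the last one.

\begin{lemma}
Marked arcs $Y_0,Y_1$ are homeomorphic if and only if $L(Y_0)$ and $L(Y_1)$ are isomorphic. The presentations of marked arcs form a set of finite Borel rank, on which a copy of $L(Y)$ is given by a map of finite class.
\end{lemma}
\begin{proof}
The order $L(Y)$ is defined topologically. Conversely, given an isomorphism, map corresponding gaps, including the last ones, by increasing homeomorphisms. Since the gaps are dense, this extends to a homeomorphism of the arcs matching the two sets $K$. By (T3), applied to the closures of the sets of isolated points, it extends to $Y_0\to Y_1$.

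Identify $Y$ with $e_Y[Y]$. By the counts in the previous subsection, $I$ and $K$ are functions of $Y$ of finite class. Being an arc has finite rank in $\K(Q)$ \cite{CDM}. Fix a dense sequence $(q_i)$ in $Q$, and let $y_i$ be the lexicographically least of the points of $I$ nearest to $q_i$. These points are dense in $I$ and have finite class.

Consider the statements that some subcontinuum of $I$:
\begin{enumerate}
\item contains $x,y$ and misses $K$;
\item contains $K$ and misses $x$;
\item contains $x,y$ and misses $z$.
\end{enumerate}
Each is $F_\sigma$ in $(I,K,x,y,z)$, being a projection of a $\sigma$-compact set. In an arc, they say respectively that $x,y$ share a gap, that the gap of $x$ contains an endpoint, and that $z\notin[x,y]$. Using them and quantifiers over the $y_i$, we can express the remaining clauses in the definition of a marked arc. We can likewise define $L(Y)$, naming each gap by the first $y_i$ in it.
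\end{proof}

Given a linear order $M$ on $\omega$, let $a_n=\sum_{m<_Mn}2^{-m-2}$. The intervals $(a_n,a_n+2^{-n-2})$ are ordered like $M$, and their union is dense in $[0,1/2]$. List their endpoints as $c_1,c_2,\ldots$ in a fixed pattern, each infinitely often. Then
\[ X_M=([0,1]\times\{0\})\cup\{(c_j,1/j):j\ge1\} \]
is a marked arc with $L(X_M)$ isomorphic to $M$, and it has a presentation continuous in $M$. Hence $\HCopies(X_L)$ is $\Gamma$-hard. It belongs to $\Gamma$ by the lemma, because $\alpha$ is infinite. This completes the proof of Theorem \ref{thm:list}.

\section{$\sigma$-compact spaces}\label{sec:sigma}

We now prove the two halves of Theorem \ref{thm:sigma}.

\subsection{A $\dS^1_1$ characterization}

For a presentation $Y$ and $v\in Y$, let $g_v(m)$ be the least special point at distance less than $2^{-m}$ from $v$. For $f\in\omega^\omega$ put
\[ U_{f,n}=\{v:\forall m\le n\ g_v(m)\le f(m)\},\qquad K_f=\bigcap_nU_{f,n}. \]
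Each $U_{f,n}$ is open, each $K_f$ is totally bounded, and every compact set lies in some $K_f$.

Kechris \cite{Kec77} proved that if a $\Sigma^1_1(Y)$ subset of $\omega^\omega$ is pointwise dominated by a countable family of functions, then it is dominated by a family of $\Delta^1_1(Y)$ functions. Apply this to $\{g_v:v\in Y\}$. It shows that $Y$ is $\sigma$-compact if and only if each $v\in Y$ lies in $K_f$ for some $f\in\Delta^1_1(Y)$. This is $\Pi^1_1$, since the quantifier $\exists f\in\Delta^1_1(Y)$ preserves $\Pi^1_1$ \cite[4D.3]{Mos}.

Let $h$ map a dense subset of $Y$ into a complete metric space. Call $h$ \emph{$f$-continuous} if for each $\epsilon$ there is $n$ such that points of $U_{f,n}\cap\operatorname{dom}h$ at distance less than $2^{-n}$ have images within $\epsilon$. If $h$ extends continuously to $Y$, then it is $f$-continuous for every $f$, because any sequence with $v_n\in U_{f,n}$ has a convergent subsequence. Conversely, an $f$-continuous map has oscillation zero at each point of $K_f$.

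Fix a presentation of a $\sigma$-compact space $X$, covered by sets $K_{f_k}$, $k\in\omega$. Then $Y\cong X$ if and only if $Y$ is $\sigma$-compact and has an injective dense sequence $(v_i)$ such that:
\begin{enumerate}
\item the map $i\mapsto v_i$, on the special points of $X$, is $f_k$-continuous for every $k$;
\item its inverse is $f$-continuous for every $f\in\Delta^1_1(Y)$.
\end{enumerate}
Indeed, these conditions make both maps extend continuously, and the extensions are mutually inverse. The existence of such a sequence is $\bS^1_1$. So $\HCopies(X)$ is $\dS^1_1$.

\subsection{$\dS^1_1$-completeness}

Take a plane $P_s$ for each $s\in\omega^{<\omega}$. Join the point $(k+1,0)$ of $P_s$ to the origin of $P_{sk}$ by an edge of length $1$. The resulting space $\Lambda$ is complete and locally compact in its path metric. Let $\rho$ be this metric truncated at $1$.

Given an unbounded $w\colon\omega^{<\omega}\to\omega$, extend it to $\Lambda$ by making it constant on planes and linear on edges. Let $X_w$ be the completion of $\Lambda$ in the cone metric
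\[ |2^{-w(x)}-2^{-w(y)}|+\min(2^{-w(x)},2^{-w(y)})\,\rho(x,y). \]
It has a presentation continuous in $w$. It consists of $\Lambda$ and one new point $*$, with basic neighbourhoods $\{*\}\cup\{w>n\}$. So it is connected and $\sigma$-compact, and is locally compact exactly away from $*$.

Fix a surjection $k\mapsto(i_k,j_k)$ from $\omega$ onto $\omega^2$ with infinite fibres. For a non-empty tree $T\subseteq\omega^{<\omega}$, define $w_T(s)\in\omega$ and $u(s)\in T$ by starting with $(0,\varnothing)$ at the root and setting
\[ (w_T(sk),u(sk))=\begin{cases}(w_T(s),\ u(s)i_k)&\text{if $j_k=0$ and $u(s)i_k\in T$,}\\ (w_T(s)+\max(1,j_k),\ \varnothing)&\text{otherwise.}\end{cases} \]
Let $w_*$ be the function obtained from $T=\omega^{<\omega}$.

\begin{lemma}\label{lem:planes}
$X_{w_T}\cong X_{w_*}$ if and only if $T$ is ill-founded.
\end{lemma}
\begin{proof}
A homeomorphism fixes $*$. It permutes the planes, since these are the closures of the components of the set of points with a neighbourhood homeomorphic to $\R^2$. It therefore also permutes the edges. In $X_{w_*}$ there is an infinite chain of distinct adjacent planes which stays away from $*$. Such a chain in $X_{w_T}$ gives a branch on which $w_T$ is bounded. Along a tail of this branch, $u$ traces out a path through $T$.

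Conversely, let $T$ be ill-founded. Put $w'(s)=w_T(s)$ if $u(s)$ extends to a path through $T$, and $w'(s)=w_T(s)+1$ otherwise. Then $w'(\varnothing)=0$, and $w'$ is non-decreasing along branches. Moreover, at each node $s$, every increment $j\ge0$ of $w'$ occurs at infinitely many children. If $u(s)$ extends to a path, follow that path when $j=0$, and take $j_k=j$ when $j>0$. If it does not, take $j_k=j+1$.

The function $w_*$ has the same properties, so some automorphism of the tree $\omega^{<\omega}$ carries $w'$ to $w_*$. Every permutation of the points $(k+1,0)$ extends to a homeomorphism of the plane fixing the origin. So the automorphism induces a homeomorphism $h$ of $\Lambda$ with $|w_*\circ h-w_T|\le1$. This extends over $*$.
\end{proof}

Finally, consider $A\cap B$, where $A$ is $\bP^1_1$ and $B$ is $\bS^1_1$. Choose non-empty trees $T_p$, continuous in $p$, which are ill-founded exactly for $p\in B$. Let $Y_p$ come from Lemma \ref{lem:remainder}, with $X=U=\R$ and $Z$ a point. If $p\in A$, then $Y_p=\R$. Otherwise $Y_p$ has a non-empty closed nowhere locally compact subset, and so is not $\sigma$-compact by the Baire category theorem. Comparing components and using Lemma \ref{lem:planes}, we get
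\[ X_{w_{T_p}}\sqcup Y_p\cong X_{w_*}\sqcup\R\iff p\in A\cap B. \]
Thus $X_{w_*}\sqcup\R$ has topological Scott complexity $\dS^1_1$, which proves Theorem \ref{thm:sigma}.

\end{document}
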